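# The blow-up formula by counting generators at a point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Li–Qin blow-up formula for virtual Hodge polynomials of Gieseker moduli spaces. It works in every rank and gives the universal factor in closed form. Stable sheaves on the blow-up correspond to stable sheaves on the original surface that need many generators at the centre. One double count of Grassmannians enumerates these. We also prove the formula for Uhlenbeck spaces.

## 1. Introduction

Let $X$ be a smooth connected complex projective surface with an ample divisor $H$. Let $\pi:\tilde X\to X$ be the blow-up of a point $p$, with exceptional curve $E$. Fix $r\ge1$ and a divisor class $c$ with $\gcd(r,c\cdot H)=1$. The discriminant of a rank $r$ sheaf is $\Delta=c_2-\frac{r-1}{2r}c_1^2$.

Let $M(\Delta)$ be the moduli space of Gieseker $H$-semistable torsion-free sheaves on $X$ of rank $r$, first Chern class $c$ and discriminant $\Delta$. For $a\in\mathbb Z$, let $\tilde M_a(\Delta)$ be the analogous space on $\tilde X$, with first Chern class $\pi^*c-aE$ and polarization $H_t=t\pi^*H-E$, $t\gg0$. As in [LQ1], this notation rests on the well-known independence of large $t$.

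Write $e(\cdot)\in\mathbb Z[x,y]$ for the virtual Hodge polynomial, and put
$$L=xy,\qquad Z=\sum_\Delta e(M(\Delta))\,q^\Delta,\qquad \tilde Z_a=\sum_\Delta e(\tilde M_a(\Delta))\,q^\Delta .$$
For $k=(k_0,\dots,k_{r-1})\in\mathbb Z^r$, put $|k|=\sum k_i$ and
$$w(k)=\prod_{i<j}L^{(k_j-k_i)(k_j-k_i+1)/2}\;q^{(k_j-k_i)^2/2r}.$$

**Theorem A.** *We have*
$$\tilde Z_a=\frac{\sum_{|k|=a}w(k)}{\prod_{n\ge1}(1-L^{rn}q^n)^r}\cdot Z .$$

For $r=2$ the factor is
$$\frac{\sum_{n\in\mathbb Z}(xy)^{(2n+a)(2n+a+1)/2}\,q^{(n+a/2)^2}}{\prod_{n\ge1}(1-(xy)^{2n}q^n)^2}.$$
This contains the main theorem of Li and Qin [LQ1, Theorem A]. That theorem says that the factor is universal and equals $\sum_n q^{(n+a/2)^2}/\prod_n(1-q^n)^2$ at $x=y=1$, as Vafa and Witten predicted [VW]. We also prove their second theorem.

**Theorem B.** *Let $r=2$, and suppose that the vector bundles are dense in $M(\Delta)$ and in $\tilde M_a(\Delta)$ for all $\Delta$. Let $U(\Delta)$ and $\tilde U_a(\Delta)$ be the Uhlenbeck compactifications. There is a series $C_a(x,y,q)$, depending only on $a$, such that*
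$$\sum_\Delta e(\tilde U_a(\Delta))q^\Delta=C_a\sum_\Delta e(U(\Delta))q^\Delta,\qquad C_a(1,1,q)=\frac{\sum_{n\in\mathbb Z}q^{(n+a/2)^2}}{1-q}.$$

### Earlier proofs

Yoshioka found the formula by counting over finite fields [Y1, Y2]; see also Göttsche [G] for virtual Poincaré polynomials. For Hodge polynomials I know of three approaches.

1. Li and Qin [LQ1] prove universality by elementary modifications and Quot schemes. They evaluate the factor at $x=y=1$ using Yoshioka's formula and the Weil conjectures. The closed form [LQ2] uses, in addition, wall-crossing on a ruled surface and the Hodge numbers of Hilbert schemes.

2. Nakajima and Yoshioka [NY1, Theorem 3.21] treat every rank, and theirs is the simplest earlier proof I know. They map the moduli spaces to the Uhlenbeck space of $X$. Over each stratum they identify the fibres with those for framed sheaves on $\mathbb P^2$ and its blow-up. They then compute with torus fixed points and tangent weights on the smooth framed moduli spaces.

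3. In [NY2] they construct moduli spaces of perverse coherent sheaves. They show that these have two Grassmannian descriptions and become $\tilde M_a$ after a large twist. Koseki [Kos] and Jiang, Li and Zhao [JLZ] combine this theory with semiorthogonal decompositions to refine the formula. Their results on Hodge cohomology assume hypotheses that make the moduli spaces smooth.

### What is new

The formulas are known. The contribution is the proof, which has two steps.

* Bogomolov's inequality identifies $\tilde M_a(\Delta)$ directly with a locus in an ordinary moduli space on $X$, defined by the number of generators at $p$ (§3).
* A double count gives a first-order difference equation that determines the generating series of these loci (§§4–5).

Thus Theorem A needs no separate universality argument and no computation on a model surface. Its proof uses no framed or perverse sheaves, Uhlenbeck spaces, wall-crossing, torus actions, derived categories or finite fields. The only auxiliary spaces are Grassmann bundles.

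I take the large twist and the two Grassmannians from [NY2], and the idea of iterating their comparison from [Kos, JLZ]. Lemma 2 is a geometric form of the classical criterion for contracted ideals and modules (Zariski; see [Kod]). In rank one, loci defined by the number of generators are studied in [HS], and Brill–Noether loci are related to the blow-up in [CGOT]. None of these results is assumed below.

## 2. Standard facts

We use the following.

* The polynomial $e$ is additive on constructible decompositions, multiplicative in Zariski locally trivial fibrations, and invariant under bijective morphisms. Its value at $x=y=1$ is the Euler characteristic. For the Grassmannian of $d$-planes in $\mathbb C^n$ it is the Gaussian binomial $\binom nd_L$.
* When rank and degree are coprime, semistable sheaves are slope stable and have only scalar automorphisms. Their moduli space is projective and carries a universal sheaf [HL, §§4.3, 4.6]. This applies to $\tilde M_a(\Delta)$ too, since we may choose $t$ with $t\,c\cdot H-a$ prime to $r$.
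* Semistable sheaves satisfy Bogomolov's inequality $\Delta\ge0$ [HL, Theorem 3.4.1].

Call the members of $M(\Delta)$ and $\tilde M_a(\Delta)$ *stable*. Twisting by $\mathcal O(-E)$ identifies $\tilde M_a(\Delta)$ with $\tilde M_{a+r}(\Delta)$. All series are in powers of $q^{1/2r}$, and all limits are $q$-adic.

Put $\delta_d=d(d+r)/2r$. Let $G$ on $X$ and $F$ on $\tilde X$ have rank $r$, with $c_1(G)=c$ and $c_1(F)=\pi^*c-dE$. Riemann–Roch reads $\chi+\Delta=r\chi(\mathcal O)+c_1^2/2r-c_1\cdot K/2$, and $K_{\tilde X}=\pi^*K_X+E$. Hence
$$\Delta(G)=\Delta(F)+\delta_d+\chi(F)-\chi(G).\tag{1}$$

**Lemma 1.** *If such $F$ and $G$ are torsion-free and isomorphic over $X\setminus\{p\}$, then $F$ is stable if and only if $G$ is.*

*Proof.* The proper nonzero saturated subsheaves $F'\subset F$ and $G'\subset G$ correspond by restriction to $X\setminus\{p\}$. Fix $t_0$ with $H_{t_0}$ ample. The slopes satisfy
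$$\mu_{H_t}(F')-\mu_{H_t}(F)=(t-t_0)\big[\mu_H(G')-\mu_H(G)\big]+\big[\mu_{H_{t_0}}(F')-\mu_{H_{t_0}}(F)\big].$$
The first bracket has absolute value at least $1/r^2$, by coprimality. The second is bounded above independently of $F'$. So for all large $t$, the sheaf $F$ is slope stable if $G$ is, and slope unstable otherwise. ∎

## 3. The blow-up seen from $X$

A torsion-free sheaf $G$ of rank $r$ on $X$ has projective dimension at most one. Near $p$ it therefore has a minimal resolution, unique up to isomorphism:
$$0\to\mathcal O^{h}\xrightarrow{A}\mathcal O^{h+r}\to G\to0,\qquad A(p)=0.\tag{2}$$
Write $h=h(G)$. Thus $G$ needs exactly $h(G)+r$ generators at $p$.

**Lemma 2.** *Let $\hat G=\pi^*G/\text{torsion}$, and write $c_1(\hat G)=\pi^*c_1(G)-bE$. Then $G\subset\pi_*\hat G$, $R^1\pi_*\hat G=0$ and $b\ge h$. If $b=h$, then $\pi_*\hat G=G$.*

*Proof.* The pullback of (2) is exact, because a generically injective map of vector bundles is injective. So $c_1(\pi^*G)=\pi^*c_1(G)$. Since $\pi^*A$ vanishes on $E$, it extends to $\mathcal O(E)^h$. Let $G^\sharp$ be the quotient of $\pi^*G$ that equals $G$ away from $E$ and is given near $E$ by
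$$0\to\mathcal O(E)^h\to\mathcal O^{h+r}\to G^\sharp\to0.\tag{3}$$
The kernel of $\pi^*G\to G^\sharp$ is $\mathcal O_E(E)^h$, so $c_1(G^\sharp)=\pi^*c_1(G)-hE$. Both $\mathcal O$ and $\mathcal O(E)$ have direct image $\mathcal O_X$ and no higher direct images. Hence $\pi_*G^\sharp=G$ and $R^1\pi_*G^\sharp=0$.

Now $\hat G=G^\sharp/T$, where the torsion subsheaf $T$ is supported on $E$. So $R^1\pi_*\hat G=0$. The map $G\to\pi_*\hat G$ is injective because $G$ is torsion-free. The class $c_1(T)=(b-h)E$ is effective, so $b\ge h$.

If $b=h$, then $T$ has finite length. By (3), $G^\sharp$ has projective dimension at most one, hence positive depth at every closed point. So $T=0$ and $\hat G=G^\sharp$. ∎

For $d\ge0$, put
$$W_d(\Delta)=\{G\in M(\Delta+\delta_d):h(G)\ge d\}.$$

**Proposition 3.** *If $\Delta<0$, then $W_d(\Delta)$ is empty. For fixed $\Delta$ and all large $d$, we have $h=d$ on $W_d(\Delta)$, and*
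$$\pi_*:\tilde M_d(\Delta)\to W_d(\Delta)$$
*is a bijective morphism. Its inverse on points is $G\mapsto\hat G=G^\sharp$.*

*Proof.* Let $G\in W_d(\Delta)$. Then $\hat G$ is stable by Lemma 1, and $b\ge h\ge d$ by Lemma 2. Formula (1) and Bogomolov's inequality give
$$\Delta+\delta_d=\Delta(\hat G)+\delta_b+\operatorname{length}(\pi_*\hat G/G)\ \ge\ \delta_b .$$
So $\Delta\ge0$. Once $d$ is so large that $\delta_{d+1}-\delta_d>\Delta$, this inequality forces $b=h=d$. Then $\hat G=G^\sharp$ and $\pi_*\hat G=G$, and the displayed equality shows that $\hat G\in\tilde M_d(\Delta)$.

Conversely, write $d=a+rm$ with $0\le a<r$. Apply Serre's theorems for the $\pi$-ample bundle $\mathcal O(-E)$ to the universal sheaf of $\tilde M_a(\Delta)$. For large $m$, its twist by $\mathcal O(-mE)$ is relatively generated and has no higher direct images. Locally, its Čech complex is then a finite resolution of its direct image by modules flat over the moduli space. So the direct image is flat, and all these statements pass to the fibres. Thus the sheaves $G=\pi_*F$, for $F\in\tilde M_d(\Delta)$, form a flat family, and
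$$\pi^*G\twoheadrightarrow F,\qquad R^1\pi_*F=R^1\pi_*F(-E)=0.$$

The surjection gives $F=\hat G$. The sheaf $G$ is torsion-free, and it lies in $M(\Delta+\delta_d)$ by Lemma 1 and (1). The last vanishing shows that the fibre of $G$ at $p$ surjects onto $H^0(F|_E)$. Therefore
$$h(G)+r\ge\chi(F|_E)=\chi(F)-\chi(F(-E))=d+r,$$
and $G\in W_d(\Delta)$. ∎

Let $M^h(\Delta)\subset M(\Delta)$ be the reduced locally closed stratum on which $h(G)=h$. Put
$$Z_h=\sum_\Delta e(M^h(\Delta))\,q^\Delta,\qquad P_d=\sum_h\binom hd_L Z_h .$$
Since $\binom hd_L$ is $0$ for $h<d$ and $1$ for $h=d$, Proposition 3 gives
$$\tilde Z_a=\lim_{\substack{d\to\infty\\ d\equiv a\ (\mathrm{mod}\ r)}}q^{-\delta_d}P_d .\tag{4}$$

## 4. The double count

**Proposition 4.** *For every $d\ge0$,*
$$P_d=q^d\sum_h\binom{h+r}d_L Z_h .$$

*Proof.* Let $\mathbb C_p$ be the skyscraper sheaf at $p$. The space $\operatorname{Ext}^i(\mathbb C_p,\mathcal O)$ is $\mathbb C$ for $i=2$ and zero otherwise. Since $A(p)=0$, resolution (2) shows that $\operatorname{Ext}^i(\mathbb C_p,G)$ has dimension $0,h,h+r$ for $i=0,1,2$. Use a universal sheaf and cohomology and base change. Over $M^h(\Delta)$, the spaces $G\otimes\mathbb C_p$ and $\operatorname{Ext}^1(\mathbb C_p,G)$ then form vector bundles of ranks $h+r$ and $h$.

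We count isomorphism classes of inclusions
$$G'\subset G,\qquad G\in M(\Delta),\quad G'\in M(\Delta+d),\quad G/G'\cong\mathbb C_p^{\,d}.$$
For torsion-free sheaves related in this way, stability of one is equivalent to stability of the other.

*Given $G$*, an inclusion is a $d$-dimensional quotient of $G\otimes\mathbb C_p$.

*Given $G'$*, an extension $0\to G'\to G\to\mathbb C_p^{\,d}\to0$ is a linear map $\mathbb C^d\to\operatorname{Ext}^1(\mathbb C_p,G')$. The kernel of this map is $\operatorname{Hom}(\mathbb C_p,G)$, which vanishes exactly when $G$ is torsion-free. So an inclusion is a $d$-dimensional subspace of $\operatorname{Ext}^1(\mathbb C_p,G')$.

The automorphisms of $G$ and $G'$ are scalars, so they cause no further identifications. We obtain a bijection between two finite unions of Grassmann bundles. On each stratum of the first union where $h(G')$ is constant, this bijection is a morphism: it is given by the kernel and the extension class of the universal quotient. Therefore
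$$\sum_h\binom{h+r}d_L e(M^h(\Delta))=\sum_h\binom hd_L e(M^h(\Delta+d)).$$
Multiply by $q^{\Delta+d}$ and sum over $\Delta$. ∎

## 5. Proof of Theorem A

Put $u=L^rq$ and $(u)_n=(1-u)(1-u^2)\cdots(1-u^n)$. We use the $q$-binomial theorem and its limiting case, due to Euler [A, Chapters 2–3]:
$$\prod_{i=0}^{n-1}(1+L^iz)=\sum_d L^{\binom d2}\binom nd_L z^d,\qquad \prod_{n\ge0}(1+u^nz)=\sum_{d\ge0}\frac{u^{\binom d2}z^d}{(u)_d}.$$

Let $f(z)=\sum_dL^{\binom d2}P_d\,z^d$, so that $f(0)=Z$. The definition of $P_d$ and Proposition 4 give two expressions for $f$:
$$f(z)=\sum_hZ_h\prod_{i=0}^{h-1}(1+L^iz)=\sum_hZ_h\prod_{i=0}^{h+r-1}(1+L^iqz).$$
Split off the first $r$ factors in the second expression and compare with the first. This gives
$$f(z)=f(uz)\prod_{i=0}^{r-1}(1+L^iqz).$$
Since $f(u^nz)\to f(0)$, iteration yields
$$f(z)=Z\prod_{i=0}^{r-1}\prod_{n\ge0}(1+u^nL^iqz).$$

Expand each of the $r$ infinite products by Euler's identity and take the coefficient of $z^d$:
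$$L^{\binom d2}P_d=Z\sum_{\substack{|k|=d\\ k_i\ge0}}\ \prod_{i=0}^{r-1}\frac{L^{r\binom{k_i}2+ik_i}\,q^{\binom{k_i+1}2}}{(u)_{k_i}}.$$
For $|k|=d$ we have $\sum_{i<j}(k_j-k_i)^2=r\sum k_i^2-d^2$ and $\sum_{i<j}(k_j-k_i)=2\sum ik_i-(r-1)d$. So the product of the numerators is $L^{\binom d2}q^{\delta_d}w(k)$.

Write $d=a+rm$ and subtract $m$ from every $k_i$, which does not change $w(k)$. We get
$$q^{-\delta_d}P_d=Z\sum_{\substack{|k|=a\\ k_i\ge-m}}\frac{w(k)}{\prod_i(u)_{k_i+m}}.$$
Only finitely many $k$ with $|k|=a$ contribute below a given power of $q$. As $m\to\infty$, each denominator tends to $\prod_{n\ge1}(1-u^n)^r$. The left side tends to $\tilde Z_a$ by (4). This proves Theorem A. ∎

## 6. Proof of Theorem B

Let $r=2$. Let $N(\Delta)\subset M(\Delta)$ be the open set of vector bundles. Define $Z^\circ$ and $\tilde Z_a^\circ$ like $Z$ and $\tilde Z_a$, but using only vector bundles. Let $\mathfrak m$ be the ideal of $p$.

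**A universal factor for bundles.** Let $Q_{d,\ell}$ be the set of subsheaves $J\subset\mathcal O_X^2$ such that $\mathcal O_X^2/J$ has length $\ell$ and is supported at $p$, $h(J)=d$, and $J^\sharp$ is locally free. By (3), the last condition says that the linear part of $A$ has rank $d$ at every point of $E=\mathbb P(T_pX)$. This is an open condition on the stratum $h=d$. Hence $Q_{d,\ell}$ is a locally closed subset of a Grassmannian of $(\mathcal O_X/\mathfrak m^\ell)^2$. It depends only on the completed local ring at $p$, so it is independent of $X$ and $p$. Put
$$B_d=\sum_\ell e(Q_{d,\ell})\,q^{\ell-\delta_d}.$$

Fix $\Delta$ and take $d\equiv a \pmod 2$ large. By Proposition 3, the bundles in $\tilde M_a(\Delta)$ correspond to those $G\in M^d(\Delta+\delta_d)$ for which $G^\sharp$ is locally free. Such a $G$ is a subsheaf of a bundle $V=G^{**}\in N(\Delta+\delta_d-\ell)$, with quotient of some length $\ell$ supported at $p$. This subsheaf is uniquely determined, since $\operatorname{Aut}V=\mathbb C^*$.

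The universal bundle is trivial near each point $(p,V)$. So these subsheaves form a Zariski locally trivial fibration over $N(\Delta+\delta_d-\ell)$ with fibre $Q_{d,\ell}$. Consequently
$$\tilde Z_a^\circ=\lim_{d\equiv a}B_d\,Z^\circ .$$
For $X=\mathbb P^2$ and $c=-K_X$ we have $Z^\circ\neq0$, because the tangent bundle is stable. Since $\mathbb Z[x,y]$ is a domain, the $B_d$ with $d\equiv a$ therefore converge to a series $B$. It depends only on $a$, and $\tilde Z_a^\circ=BZ^\circ$ on every surface.

**Its value at $x=y=1$.** Let $\mathbb C^*$ scale the second summand of $\mathcal O_X^2$. The Euler characteristic of $Q_{d,\ell}$ equals that of its fixed locus.

A fixed point is a sum of ideals $I_0\oplus I_1$ in which each $I_i^\sharp$ is a line bundle. Then $I_i^\sharp=\mathcal O(-k_iE)$ with $k_i=h(I_i)$, so $I_i=\pi_*I_i^\sharp=\mathfrak m^{k_i}$. Conversely, $\mathfrak m^n$ has $b=h=n$ and $(\mathfrak m^n)^\sharp=\mathcal O(-nE)$. The fixed points are thus the sheaves $\mathfrak m^{k_0}\oplus\mathfrak m^{k_1}$ with $k_0+k_1=d$. For these,
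$$\ell-\delta_d=\binom{k_0+1}2+\binom{k_1+1}2-\frac{d(d+2)}4=\frac{(k_1-k_0)^2}4 .$$
Letting $d\to\infty$ gives $B(1,1,q)=\sum_{n\in\mathbb Z}q^{(n+a/2)^2}$.

**Passing to Uhlenbeck spaces.** We use J. Li's construction of the algebraic structure ([Li]; [HL, §8.2]). The space $U(\Delta)$ is the image of the closure of $N(\Delta)$ in $M(\Delta)$ under a morphism. This morphism identifies two sheaves exactly when they have the same double dual $G^{**}$ and the same zero-cycle of $G^{**}/G$. By hypothesis, the closure is all of $M(\Delta)$.

Let $R_j$ be the relative Quot scheme of length $j$ quotients of the universal bundle over $N(\Delta-j)$. It maps onto $N(\Delta-j)\times\operatorname{Sym}^jX$. Taking kernels also maps it to $U(\Delta)$, with the same fibres, and the images $U_j$ partition $U(\Delta)$. The image of $R_j$ in the product of the two targets is constructible. It projects bijectively onto both $N(\Delta-j)\times\operatorname{Sym}^jX$ and $U_j$, so these have the same $e$. Hence
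$$\sum_\Delta e(U(\Delta))q^\Delta=Z^\circ\sum_{j\ge0}e(\operatorname{Sym}^jX)q^j,$$
and likewise on $\tilde X$.

Finally, $\tilde X=(X\setminus\{p\})\sqcup\{\text{point}\}\sqcup\mathbb A^1$ and $\operatorname{Sym}^j\mathbb A^1=\mathbb A^j$. So replacing $X$ by $\tilde X$ multiplies the symmetric-power series by $1/(1-Lq)$. Theorem B follows with $C_a=B/(1-Lq)$. ∎
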